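\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\floatstyle{ruled}
\newfloat{algorithm}{t}{loa}
\floatname{algorithm}{Algorithm}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{^{\mathsf T}}

\title{Graph Sparsification by Edge-Connectivity: \\ The Optimal Rate for Correlated Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fung and Harvey, and independently Hariharan and Panigrahi, obtained cut sparsifiers by sampling
edges according to their edge-connectivities at rate $\rho=O(\eps^{-2}\log^2 n)$.
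We determine how far this rate can be lowered when the random choices may be correlated.
For $n^{-1/2}\le\eps\le 1/2$, the answer is
$$\rho=\Theta\Big(\frac{\log n}{\eps^2\log(1/\eps)}\Big).$$
At this rate there is a distribution, with the prescribed marginals and weights, all of whose
outcomes preserve every cut within $1\pm\eps$. Independent sampling needs
$\rho=\Omega(\eps^{-2}\log n)$. The matching lower bound holds for every distribution, even if the
sampled edges may be reweighted afterwards. The upper bound is existential, and rests on a
discrepancy theorem for cuts.
\end{abstract}

\section{Introduction}

A cut sparsifier can stand in for a dense graph in any computation that depends only on approximate
cut values. Let $G=(V,E)$ have edge weights $u$. A subgraph $G'=(V,E')$ with weights $w$ is an
\emph{$\eps$-sparsifier} of $G$ if
\begin{equation}\label{eq:cuts}
|u(\delta(S))-w(\delta(S))|~\le~\eps\cdot u(\delta(S))\qquad\forall S\subseteq V.
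\end{equation}

Many constructions follow one pattern. Each edge gets a connectivity estimate $\kappa_e$, and a
\emph{rate} $\rho$ is fixed. Edge $e$ then receives a random number of copies, with mean
$\rho u_e/\kappa_e$, and each copy has weight $\kappa_e/\rho$.
With independent choices, $\rho=O(\eps^{-2}\log n)$ suffices if $\kappa_e$ is the strength of $e$
(Bencz\'ur and Karger~\cite{BK}) or its effective conductance (Spielman and Srivastava~\cite{SS}).
Both quantities are at most the edge-connectivity $k_e$. This is the natural limit for $\kappa_e$,
because $u_e/k_e$ is the largest share that $e$ has in any cut.
Fung and Harvey~\cite[Theorem 1.1]{FH} proved that $\rho=O(\eps^{-2}\log^2n)$ suffices, with high
probability, whenever $\kappa_e\le k_e$. Hariharan and Panigrahi~\cite{HP} obtained the same rate
concurrently. It is the best published rate for edge-connectivities that we know of;
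see the joint paper~\cite{FHHP}.

The algorithm of Fung and Harvey tosses $\rho u_e$ independent coins of bias $1/\kappa_e$ for each
edge, and no analysis can bring its rate below $\Omega(\eps^{-2}\log n)$.
Indeed, on a path with weights $2$, each edge independently violates \eqref{eq:cuts} with
probability $e^{-O(1+\eps^2\rho)}$.
Logarithms of this kind have often been removed by coordinating the choices.
Batson, Spielman and Srivastava~\cite{BSS} obtain sparsifiers with $O(n/\eps^2)$ edges by choosing
the weights adaptively. For effective conductances, the theorem of Marcus, Spielman and
Srivastava~\cite{MSS} permits correlated sampling at rate $O(\eps^{-2})$.
For global connectivity, a proof of the strong thin tree conjecture has recently been
announced~\cite{Thin}: a $k$-edge-connected graph has a spanning tree that uses an $O(1/k)$
fraction of every cut.

These results suggest two questions about local edge-connectivities.
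\begin{itemize}
\item Can correlated choices succeed at a rate where independent ones fail?
\item Can they succeed at a rate that does not depend on $n$?
\end{itemize}
We answer yes to the first and no to the second, with bounds that match up to a constant factor.

\subsection{Notation}

Graphs are simple and undirected, with $n\ge2$ vertices, $m$ edges and positive real weights.
The edges with exactly one end in $S$ form the cut $\delta(S)$, and $u(F)=\sum_{e\in F}u_e$.
The \emph{edge-connectivity} $k_e$ is the least weight $u(\delta(S))$ of a cut containing $e$.
We write $\lg$ for $\log_2$, $\TV$ for total variation distance, and $f^+,f^-$ for the positive and
negative parts of $f$. All implied constants are absolute.

\subsection{Our results}

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property.
Let $G=(V,E)$ have weights $u$, let $0<\kappa_e\le k_e$ for every edge, let $0<\eps\le1/2$, and let
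$$\rho~\ge~\frac{C\log n}{\eps^2\log(1/\eps)}.$$
Put $\nu_e=\rho u_e/\kappa_e$. There are jointly distributed random integers
$N_e\in\{\lfloor\nu_e\rfloor,\lceil\nu_e\rceil\}$ with $\E N_e=\nu_e$ such that, in every outcome,
the weights $w_e=N_e\kappa_e/\rho$ satisfy \eqref{eq:cuts} and their support $E'$ satisfies
\begin{equation}\label{eq:size}
|E'|~\le~\rho\sum_{e\in E}\frac{u_e}{\kappa_e}+C.
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sec:sampling} and~\ref{sec:signing}.
To compare with~\cite{FH}, suppose that $\rho$ and $u_e$ are integers and $\kappa_e\ge1$.
Among the $\rho u_e$ coins of edge $e$, let a uniformly random set of $N_e$ show heads.
Every coin still has bias $1/\kappa_e$. So the theorem couples the coins of the Fung--Harvey
algorithm so that it never fails, at a rate smaller by a factor of order $\log n\cdot\log(1/\eps)$.

Since $\sum_e u_e/k_e\le n-1$ (see~\cite[Appendix B]{FH}), we obtain the following.

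\begin{corollary}\label{cor:size}
With $\kappa_e=k_e$ and the least permitted $\rho$, every outcome is an $\eps$-sparsifier with
$O\big(n\log n/(\eps^2\log(1/\eps))\big)$ edges.
For $\eps\le n^{-\Omega(1)}$, the rate is $O(1/\eps^2)$ and the size is $O(n/\eps^2)$.
\end{corollary}

Our subject is the rate at which prescribed marginals can be realized; the size in
Corollary~\ref{cor:size} does not improve on~\cite{BSS}.
We also do not know how to sample from the distribution of Theorem~\ref{thm:main} in polynomial time.

\paragraph{Signing the edges.}
Our proof does not count small cuts. It applies the following discrepancy bound repeatedly.

\begin{theorem}\label{thm:sign}
There is a constant $C_0\ge1$ with the following property.
Let $F\subseteq E$, let $0<a_e\le\eta k_e$ for $e\in F$, and let $0<\gamma\le1/2$. Define
$$\beta(S)~=~\gamma\cdot a(F\cap\delta(S))+\frac{\eta\log n}{\gamma\log(1/\gamma)}\cdot u(\delta(S)).$$
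Then there are signs $\sigma\in\{\pm1\}^F$ with $|\sum_{e\in F}\sigma_e|\le C_0$ and
$$\Big|\sum_{e\in F\cap\delta(S)}\sigma_ea_e\Big|~\le~C_0\,\beta(S)\qquad\forall S\subseteq V.$$
\end{theorem}

\paragraph{Sources of the ideas.}
The signs come from the total variation method with which Guo, Fang and Lu~\cite{GFL} proved the
Koml\'os conjecture, in the form given by Karingula and Lovett~\cite{KL}.
From the work of Reis and Rothvoss on $\ell_1$ sparsifiers~\cite{RR} we take the plan of first
bounding the probability of a one-sided approximation and then controlling the resulting bias.
We use duality to reduce all cuts to one metric at a time, in the spirit of R\"acke~\cite{Racke}.
In that metric we use chaining, moat packing as in~\cite{GW}, and telescoping ratios of ball
sizes as in~\cite{FRT}.

\subsection{Limits of sparsification}

No distribution does better than Theorem~\ref{thm:main}, even if its weights are chosen after the
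edges have been sampled.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, whenever $n^{-1/2}\le\eps\le1/2$, some graph with integer
weights and at most $n$ vertices has the following property. Suppose that
$$\rho~\le~\frac{c\log n}{\eps^2\log(1/\eps)},$$
and let $E'\subseteq E$ be any random set with $\Pr[e\in E']\le\rho u_e/k_e$ for all $e$.
Then, with probability at least $0.99$, no weights supported on $E'$ satisfy \eqref{eq:cuts}.
\end{theorem}

This is proven in Section~\ref{sec:lower}. In the omitted range $\eps<n^{-1/2}$, the graph $G$
already has fewer than $n/\eps^2$ edges.

\section{Sparsifiers by correlated sampling}\label{sec:sampling}

Here we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:sign}.
Algorithm~\ref{alg:round} rounds $\nu$ one binary digit at a time, a method of Lov\'asz, Spencer
and Vesztergombi~\cite{LSV}. As in Doerr~\cite{Doerr}, a random global sign makes each step unbiased.
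Put $b=1/(18C_0)$ and $L=\log n/\log(1/\eps)$. We take $C=b^{-2}$, so that $\rho\ge L/(b\eps)^2$.

\begin{algorithm}
\begin{enumerate}\setlength{\itemsep}{1pt}
\item Choose $J\ge1$ with $m2^{-J}\le\min\{1,\eps\rho/2\}$.
\item Round each $\nu_e$ at random to a neighboring multiple $\nu^J_e$ of $2^{-J}$, keeping its mean.
\item For $j=J,J-1,\ldots,1$:
\begin{enumerate}\setlength{\itemsep}{1pt}
\item Let $F$ be the set of edges for which $2^j\nu^j_e$ is odd.
\item Obtain $\sigma$ from Theorem~\ref{thm:sign}, applied to the original graph with
$a_e=2^{-j}\kappa_e/\rho$, $\eta=2^{-j}/\rho$ and $\gamma=b\eps2^{-j/2}$.
With probability $1/2$, replace $\sigma$ by $-\sigma$.
\item Set $\nu^{j-1}_e=\nu^j_e+2^{-j}\sigma_e$ for $e\in F$, and $\nu^{j-1}_e=\nu^j_e$ otherwise.
\end{enumerate}
\item Return $N=\nu^0$.
\end{enumerate}
\caption{Correlated rounding of the expected numbers of copies.}\label{alg:round}
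\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By induction, $\nu^j_e$ is a multiple of $2^{-j}$ in $[\lfloor\nu_e\rfloor,\lceil\nu_e\rceil]$ with
mean $\nu_e$. Thus $N$ has the required marginals. The sum of the coordinates changes by at most $1$
initially and by at most $C_02^{-j}$ in step $j$, which gives \eqref{eq:size}.

Let $w^j_e=\nu^j_e\kappa_e/\rho$ and fix $S$. Every $e\in\delta(S)$ has
$\kappa_e\le u(\delta(S))$, so the initial rounding changes the weight of the cut by at most
$\frac\eps2u(\delta(S))$. In step $j$ we have $a_e\le w^j_e$ for $e\in F$, and $\gamma\le\eps$.
Therefore, provided that $w^j(\delta(S))\le2u(\delta(S))$, this step changes the weight by at most
$$C_0\,2^{-j/2}\Big(2b\eps+\frac{L}{b\eps\rho}\Big)u(\delta(S))~\le~\frac\eps6\,2^{-j/2}\,u(\delta(S)).$$
Since $\sum_{j\ge1}2^{-j/2}<3$, the accumulated error never exceeds $\eps\,u(\delta(S))$.
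So the proviso holds at every step, and \eqref{eq:cuts} follows.
\end{proof}

\section{The signing theorem}\label{sec:signing}

This section proves Theorem~\ref{thm:sign}. Throughout, a \emph{function} is a real function on the
subsets of $V$, and inequalities between functions are pointwise.
For a vertex $x$, let $\chi_x(S)$ be $1$ if $x\in S$ and $0$ otherwise.
For an edge $e=xy$, let $d_e=|\chi_x-\chi_y|$. We need signs with
$|\sum_e\sigma_ea_ed_e|\le C_0\beta$.

\subsection{Cushions}

\begin{lemma}[Karingula and Lovett~\cite{KL}]\label{lem:KL}
Let $Z$ be a random vector with finite mean, taking values in a Borel set $A\subseteq\bR^D$.
Suppose that $\TV(Z,Z+6v_j)\le1/3$ for $j=1,\ldots,q$.
Then $\E Z+\sum_j\sigma_jv_j$ lies in the convex hull of $A$ for some signs $\sigma_j$.
\end{lemma}

They state this for finitely supported $Z$. Their proof gives the version above, as we check in
Appendix~\ref{app:KL}.

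Call a random function $Y\ge0$ with finite mean a \emph{cushion}. For a function $f$, define
$$\|f\|_Y~=~\sup_{t>0}\frac{\TV(Y,Y+tf)}{t}.$$
We say that $Y$ \emph{absorbs} $f$ if $\|f\|_Y\le1$. The following properties are immediate.
\begin{itemize}\setlength{\itemsep}{1pt}
\item[(P1)] $\|f+f'\|_Y\le\|f\|_Y+\|f'\|_Y$ and $\|tf\|_Y=|t|\,\|f\|_Y$.
For $t>0$, $\|f\|_{tY}=\|f\|_Y/t$.
\item[(P2)] If $Y$ and $Y'$ are independent, then $\|f\|_{Y+Y'}\le\|f\|_Y$.
\item[(P3)] A mixture of cushions that absorb $f$ also absorbs $f$.
\item[(P4)] If $U$ is uniform on $[-1,1]$, then $|f|+Uf$ is a cushion with mean $|f|$ that absorbs $f$.
\end{itemize}

Given a probability distribution $\mu$ on the subsets of $V$, write $\mu(f)$ for the average of $f$.
The \emph{price} of a function $f$ is $\mu(|f|)$, and the \emph{distance} between two functions is
the price of their difference. The price of a cushion is the price of its mean.
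Most of our work goes into the next lemma.

\begin{lemma}\label{lem:main}
There is a constant $C_1$ such that, for every $\mu$ with full support, some cushion of price at
most $C_1\mu(\beta)$ absorbs $a_ed_e$ for all $e\in F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Let $\mathcal M$ be the set of means of cushions that absorb every $a_ed_e$. It is convex by (P3).
Fix $\zeta>0$, and suppose that $\mathcal M$ misses the open convex set $\{f:f<C_1\beta+\zeta\}$.
A separating hyperplane gives a probability distribution $\mu$ with
$\mu(f)\ge C_1\mu(\beta)+\zeta$ for all $f\in\mathcal M$.
Let $\mu_t$ be $(1-t)\mu$ plus $t$ times the uniform distribution.
Members of $\mathcal M$ are nonnegative, so for small $t>0$ they all satisfy
$$\mu_t(f)~\ge~(1-t)\big(C_1\mu(\beta)+\zeta\big)~>~C_1\mu_t(\beta).$$
This contradicts Lemma~\ref{lem:main}.

Hence some cushion $Y$ with $\E Y<C_1\beta+\zeta$ absorbs every $a_ed_e$.
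Take an independent copy $Y'$ and an independent $U$ uniform on $[-1,1]$. Put
$$Z=54\,(Y,Y',U),\qquad v_e=(a_ed_e,\,-a_ed_e,\,1).$$
Then $\TV(Z,Z+6v_e)\le3\cdot6/54=1/3$. The first two components of $Z$ are nonnegative and the
third lies in $[-54,54]$. These conditions define a convex set, so Lemma~\ref{lem:KL} gives signs with
$|\sum_e\sigma_ea_ed_e|\le54(C_1\beta+\zeta)$ and $|\sum_e\sigma_e|\le54$.
There are finitely many sign vectors, so we may let $\zeta\to0$.
\end{proof}

From now on we fix $\mu$ with full support. Distinct functions are then at positive distance.

\subsection{A Gaussian cushion}\label{sec:gauss}

With (P4) we pay the full price of each function absorbed. The next lemma pays only a $\gamma$
fraction of that, plus a charge that depends on covering numbers.

\begin{lemma}\label{lem:gauss}
Let $X$ be a finite set of functions and let $\lambda>0$. Suppose that, for each $i\ge0$, $X$ is
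covered by $n_i+1$ sets of diameter at most $\lambda2^{-i}$.
Let $(b_1,b_1'),\ldots,(b_q,b_q')$ be pairs from $X$, each at distance at most $\lambda$.
Then all the functions $|b_j-b_j'|$ are absorbed by a cushion of price
$$O\Big(\gamma\lambda q+\frac\lambda\gamma\sum_{i\ge0}2^{-5i/4}n_i\Big).$$
\end{lemma}

We use three classical inequalities for centered Gaussian vectors $U,U'$.
\begin{itemize}\setlength{\itemsep}{1pt}
\item Slepian~\cite{Slepian}: if $\E U_i^2=\E U_i'^2$ and $\E U_iU_j\ge\E U_i'U_j'$ for all $i,j$,
then $\Pr[U\le R]\ge\Pr[U'\le R]$ for every vector $R$.
\item \v Sid\'ak~\cite{Sidak}:
$\Pr[\,|U_j|\le t_j~\forall j\,]\ge\Pr[\,|U_1|\le t_1\,]\cdot\Pr[\,|U_j|\le t_j~\forall j\ge2\,]$.
\item Anderson~\cite{Anderson}: $\Pr[U\in K]\ge\Pr[U+y\in K]$ for every symmetric convex $K$ and
every $y$.
\end{itemize}
We also need two claims, proven in Appendix~\ref{app:gauss}.
In both, $g$ is a standard Gaussian vector in $\bR^q$.

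\begin{claim}\label{clm:cond}
Let $f_1,\ldots,f_q\ge0$ have price at most $\lambda$, and let $R$ be a function with
$\Pr[\sum_jg_jf_j\le R]\ge e^{-\Lambda}$.
Then all the $f_j$ are absorbed by a cushion of price at most
$\mu(R)+\lambda(\gamma q+\Lambda/\gamma)$.
\end{claim}

\begin{claim}\label{clm:TU}
If $A$ is a totally unimodular $q\times s$ matrix, then
$\Pr[\,\|A\tr g\|_\infty\le1/\gamma\,]\ge e^{-2s-\gamma^2q}$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Fix $o\in X$. For each $i$, choose a map $\pi_i:X\to X$ that fixes $o$, takes at most $n_i+1$
values, and moves each function by at most $\lambda2^{-i}$. For large $i$ it is the identity.
For $b\in X$, put $b^i=b$ for large $i$, and define the earlier terms by $b^i=\pi_i(b^{i+1})$.
Then $b^0$ is within $2\lambda$ of $b$.

A \emph{link of depth $i\ge1$} is a pair $\tau=(p,i)$ with $p\in\pi_i(X)$ for which
$\psi_\tau:=p-\pi_{i-1}(p)$ is nonzero. There are finitely many links.
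At most $n_i$ have depth $i$, since $p\ne o$, and for these $\psi_\tau$ has price at most
$2\lambda2^{-i}$. Next let $T$ be a maximal forest in the graph on $\pi_0(X)$ whose edges are the
pairs $\{b_j^0,(b_j')^0\}$. It has at most $n_0$ edges. Orient each $\tau\in T$ and let $\psi_\tau$
be its head minus its tail, a function of price at most $5\lambda$.

Follow the chains of $b_j$ and $b_j'$ to depth $0$, and join them by a path in $T$. This gives
$$b_j-b_j'~=~\sum_\tau A_{j\tau}\psi_\tau,\qquad A_{j\tau}\in\{0,\pm1\},$$
where $\tau$ ranges over the links and the edges of $T$.
The columns indexed by $T$ form the transpose of a network matrix, which is totally unimodular.
Let $D_\tau$ count the nonzero entries of column $\tau$. Over the links of any one depth,
$\sum_\tau D_\tau\le2q$. Set
$$t_\tau=\begin{cases}2^{i/4}\sqrt{D_\tau}&\text{if $\tau$ is a link of depth $i$},\\
1/\gamma&\text{if $\tau\in T$},\end{cases}\qquad\qquad R=\sum_\tau t_\tau|\psi_\tau|.$$

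Removing the absolute values from $\sum_jg_j|b_j-b_j'|$ preserves its variances and does not
increase its covariances. So Slepian's inequality, followed by \v Sid\'ak's inequality and
Claim~\ref{clm:TU}, gives
\begin{align*}
\Pr\Big[\sum_jg_j|b_j-b_j'|\le R\Big]
&~\ge~\Pr\Big[\sum_jg_j(b_j-b_j')\le R\Big]
~\ge~\Pr\big[\,|(A\tr g)_\tau|\le t_\tau~\forall\tau\,\big]\\
&~\ge~e^{-2n_0-\gamma^2q}\prod_{i\ge1}\Pr\big[\,|g_1|\le2^{i/4}\,\big]^{n_i}~=:~e^{-\Lambda}.
\end{align*}
By the Gaussian tail bound, $\Lambda=O(\gamma^2q+\sum_{i\ge0}2^{-5i/4}n_i)$.

The forest contributes at most $5\lambda n_0/\gamma$ to $\mu(R)$. A link of depth $i$ contributes
at most
$$2\lambda\,2^{-3i/4}\sqrt{D_\tau}~\le~\lambda\big(\gamma\,2^{-i/4}D_\tau+2^{-5i/4}/\gamma\big).$$
Summing these bounds and applying Claim~\ref{clm:cond} proves the lemma.
\end{proof}

\subsection{Edges of one length and one size}\label{sec:class}

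Define a metric on $V$ by $\theta(x,y)=\mu(|\chi_x-\chi_y|)$, and let $\theta_e$ be the length of
edge $e$. Let $B(p,r)\subseteq V$ be the closed ball of radius $r$ around $p$.
For integer powers of two $\ell$ and $\alpha$, define the \emph{class}
$$F_{\ell,\alpha}~=~\{\,e\in F:~\ell/2<\theta_e\le\ell,~~\alpha/2<a_e\le\alpha\,\}.$$
In this subsection we fix a nonempty class and build a cushion for it.

Applying Lemma~\ref{lem:gauss} directly to the functions $\chi_x$ would incur the factor $1/\gamma$
at every point and every scale. We will incur it only where the sizes of balls grow quickly.
The other places lie near a few landmarks, and there (P4) is cheaper.
This distinction is what saves the factor $\log(1/\gamma)$. Put
$$I=\lceil2\lg(1/\gamma)\rceil,\qquad W=\gamma^{-1/4},\qquad M=W(I+1),\qquad r_i=2^{-i}\ell.$$

\paragraph{Nets.}
An \emph{endpoint} is an end of an edge of the class. For $i\ge0$, let $P_i$ be a maximal set of
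endpoints with pairwise distances greater than $r_i$. A \emph{node of depth $i$} is a pair $(p,i)$
with $p\in P_i$. Give each node $(p,i+1)$ a parent $(p',i)$ with $\theta(p,p')\le r_i$.
Every endpoint $x$ then has a chain of \emph{ancestors} $(x^i,i)$, $i\ge0$, with $x^i=x$ for large
$i$ and
$$\theta(x,x^i)~\le~2r_i.$$
A node $(p,i)$ is \emph{heavy} if
$$i\le I\qquad\text{and}\qquad|B(p,r_i/2)|~\ge~|B(p,32\ell)|/W.$$
In that case the vertex $p$ is a \emph{landmark}. All other nodes are \emph{light}.
Let $P_i^*$ be the set of $p\in P_i$ for which $(p,i)$ is light.

\begin{claim}\label{clm:few}
Every ball $B(z,10\ell)$ contains at most $M$ landmarks.
\end{claim}
\begin{proof}
Fix $i\le I$ and consider the heavy nodes $(p,i)$ with $p\in B(z,10\ell)$.
Their balls $B(p,r_i/2)$ are disjoint subsets of $B(z,11\ell)$.
Each contains at least a $1/W$ fraction of $B(z,11\ell)$, because $B(z,11\ell)\subseteq B(p,32\ell)$.
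So there are at most $W$ of them.
\end{proof}

\paragraph{Anchors.}
We assign to some endpoints $x$ a landmark $\tilde x$, called the \emph{anchor} of $x$.
If $x$ has a heavy ancestor, let $\tilde x=x^i$ for the deepest one.
Otherwise, let $\tilde x$ be the first landmark within $5\ell$ of $x^0$, in a fixed ordering of $V$,
if there is one. In both cases $\theta(x,\tilde x)\le7\ell$.

An edge is \emph{anchored} if both of its ends have anchors.
If $y$ has a heavy ancestor, then every edge $xy$ of the class is anchored, since
$\theta(x^0,\tilde y)\le2\ell+\ell+2\ell$.

\begin{lemma}\label{lem:class}
All the functions $d_e$ with $e\in F_{\ell,\alpha}$ are absorbed by a cushion $Y_{\ell,\alpha}$ of price
$$O\Big(\gamma\ell\,|F_{\ell,\alpha}|+\frac1\gamma\sum_{i\ge0}2^{-i/4}r_i|P_i^*|
+IM^2\sum_{i=0}^Ir_i|P_i|\Big).$$
\end{lemma}
\begin{proof}
Write $\Delta_x=\chi_x-\chi_{\tilde x}$. For an anchored edge $e=xy$, put
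$\omega=\chi_{\tilde x}-\chi_{\tilde y}$. Then
\begin{equation}\label{eq:split}
d_e~=~(\chi_x-\chi_y)^2~=~(\Delta_x-\Delta_y)^2+\big(\omega^2+2\omega\Delta_x-2\omega\Delta_y\big).
\end{equation}
We build one cushion for the first terms together with the unanchored edges, and another for the
second terms.

\emph{The first cushion.}
The functions $h_1,\ldots,h_4=\Delta_x^+,\Delta_x^-,\Delta_y^+,\Delta_y^-$ take values in $\{0,1\}$
and have price at most $7\ell$. The signs $(s_1,\ldots,s_4)=(1,-1,-1,1)$ sum to zero, so
$$(\Delta_x-\Delta_y)^2~=~\Big(\sum_js_jh_j\Big)^2~=~-\sum_{j<j'}s_js_{j'}\,|h_j-h_{j'}|.$$
Take these six pairs $(h_j,h_{j'})$ for each anchored edge, and the pair $(\chi_x,\chi_y)$ for each
unanchored edge $xy$. Let $X$ be the set of functions that occur, and let $\lambda=14\ell$.

We claim that $X$ is covered by $3|P_i^*|+1$ sets of diameter at most $4r_i$.
Suppose first that $x$ has a heavy ancestor of depth at least $i$. Then $x$ is on no unanchored
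edge, and $\Delta_x^+,\Delta_x^-$ have price at most $2r_i$. One set covers all such functions.
For every other endpoint $x$, the node $(x^i,i)$ is light. Two such endpoints $x,x'$ with the same
node of depth $i$ are within $4r_i$ of each other, and they have the same anchor or none.
When they have one, $|\Delta_x^\pm-\Delta_{x'}^\pm|\le|\chi_x-\chi_{x'}|$.
So three sets per light node cover the functions $\chi_x,\Delta_x^+,\Delta_x^-$ of these endpoints.

Apply Lemma~\ref{lem:gauss} with $n_i=3|P_i^*|$ and $q\le6|F_{\ell,\alpha}|$.
The price of the resulting cushion $Y$ is bounded by the first two terms in the statement.
By (P1), $\|(\Delta_x-\Delta_y)^2\|_Y\le6$ for anchored edges, and $\|d_e\|_Y\le1$ for the others.

\emph{The second cushion.} For an anchored edge, expand
$$\omega\Delta_x~=~\omega(\chi_x-\chi_{x^I})+\sum_{i=1}^I\omega(\chi_{x^i}-\chi_{x^{i-1}})
+\omega(\chi_{x^0}-\chi_{\tilde x}).$$
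Expand $-\omega\Delta_y$ in the same way, with $x$ and $y$ exchanged.
Since $|\omega|\le1$, the first summand has price at most $2r_I$.
The summand with index $i$ has price at most $2r_i$, and is determined by the node $(x^i,i)$ and the
pair $(\tilde x,\tilde y)$. The last summand and $\omega^2$ have price at most $15r_0$, and are
determined by $(x^0,0)$ and $(\tilde x,\tilde y)$.

Both anchors lie within $10\ell$ of every $x^i$. By Claim~\ref{clm:few}, each node therefore occurs
with at most $M^2$ pairs. So the \emph{distinct} functions that arise from all the anchored edges
have total price
$$O\Big(r_I|F_{\ell,\alpha}|+M^2\sum_{i=0}^Ir_i|P_i|\Big).$$
Take an independent cushion from (P4) for each of them, and let $Y'$ be $I$ times their sum.
The second term of \eqref{eq:split} is a sum of $O(I)$ of these functions, so its
$\|\cdot\|_{Y'}$-value is $O(1)$ by (P1) and (P2).
Since $Ir_I=O(\gamma\ell)$, the price of $Y'$ is within the stated bound.

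With $Y$ and $Y'$ independent, a constant multiple of $Y+Y'$ absorbs every $d_e$.
\end{proof}

\subsection{Summing over the classes}

It remains to charge the nets to the edges of $G$. This is the only step that uses the hypothesis
$a_e\le\eta k_e$. Let $\mathcal V=\sum_{f\in E}u_f\theta_f$, which is the average of $u(\delta(S))$
under $\mu$. Making the dependence of the nets on the class explicit, define
$$Q_i=\sum_{\ell,\alpha}\alpha\,2^{-i}\ell\,|P_i(\ell,\alpha)|,\qquad
Q_i^*=\sum_{\ell,\alpha}\alpha\,2^{-i}\ell\,|P_i^*(\ell,\alpha)|.$$

\begin{lemma}\label{lem:moat}
For every $i\ge0$,
$$Q_i=O(\eta\mathcal V\log n)\qquad\text{and}\qquad
Q_i^*=O\Big((i+1)\,\eta\mathcal V\,\frac{\log n}{\log(1/\gamma)}\Big).$$
\end{lemma}
\begin{proof}
Let $Q$ be either sum. For $r$ a power of two, a \emph{site of scale $r$} is a pair $(p,\alpha)$
with $p\in P_i(2^ir,\alpha)$; when $Q=Q_i^*$ we require $p\in P_i^*(2^ir,\alpha)$.
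Thus $Q$ is the sum of $\alpha r$ over all sites of all scales.

Scan the sites of scale $r$ in order of decreasing $\alpha$, and keep a site if it is more than
$r/2$ away from all those already kept. Charge every site to a kept site within distance $r/2$
whose $\alpha$ is at least as large. Sites with the same $\alpha$ are more than $r$ apart, so a kept
site receives at most one charge for each value of $\alpha$.
Hence the kept sites account for at least half of $Q$.

Let $(p,\alpha)$ be a kept site of scale $r$. The vertex $p$ is an end of an edge $e$ with
$\theta_e>r/2$ and $k_e\ge a_e/\eta>\alpha/(2\eta)$. Therefore
$$u\big(\delta(B(p,t))\big)~\ge~\frac{\alpha}{2\eta}\qquad\text{for }0\le t\le r/4.$$
An edge $f$ belongs to this cut for a set of $t$ of measure at most $\min\{\theta_f,r\}$, and only
if it has an end in $B(p,r/4)$. Discard those $t$ for which the cut contains an edge shorter than
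$r/(8n^2)$. This removes measure at most $r/8$. Integrating over the remaining $t$ gives
$$\alpha r~\le~16\eta\sum_fu_f\min\{\theta_f,r\},$$
where $f$ ranges over the edges with $r\le8n^2\theta_f$ that have an end in $B(p,r/4)$.

For each $r$, the balls $B(p,r/4)$ of the kept sites are disjoint.
Let $\mathcal R(x)$ be the set of scales at which $x$ lies in one of them. Then
\begin{equation}\label{eq:moat}
Q~\le~32\eta\sum_{f\in E}\sum_{x\in f}u_f
\sum_{\substack{r\in\mathcal R(x)\\ r\le8n^2\theta_f}}\min\{\theta_f,r\}.
\end{equation}
The innermost sum is $O(\theta_f\log n)$. This proves the bound on $Q_i$.
It also proves the bound on $Q_i^*$ for $i>I$, since then $i\ge\lg(1/\gamma)$.

Finally, let $Q=Q_i^*$ with $i\le I$. If $r\in\mathcal R(x)$, then $x$ is within $r/4$ of the vertex
$p$ of a light node, and so
$$W\,|B(x,r/4)|~\le~W\,|B(p,r/2)|~<~|B(p,2^{i+5}r)|~\le~|B(x,2^{i+6}r)|.$$
As $r$ runs over all powers of two, the ratios $|B(x,2^{i+6}r)|/|B(x,r/4)|$ are at least $1$, and
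their product telescopes to $n^{i+8}$. Thus $|\mathcal R(x)|\le(i+8)\log n/\log W$.
The innermost sum in \eqref{eq:moat} is at most $\theta_f|\mathcal R(x)|$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take the cushions of Lemma~\ref{lem:class} independently, and let
$Y=\sum_{\ell,\alpha}\alpha Y_{\ell,\alpha}$. By (P1) and (P2), $Y$ absorbs every $a_ed_e$.
Its price is
$$O\Big(\gamma\sum_{e\in F}a_e\theta_e+\frac1\gamma\sum_{i\ge0}2^{-i/4}Q_i^*+IM^2\sum_{i=0}^IQ_i\Big).$$
By Lemma~\ref{lem:moat}, the second term is
$O\big(\eta\mathcal V\log n/(\gamma\log(1/\gamma))\big)$.
The third is $O(I^4\gamma^{-1/2}\eta\mathcal V\log n)$, which obeys the same bound because
$I^5\gamma^{1/2}=O(1)$. So the price is $O(\mu(\beta))$.
\end{proof}

\section{Lower bound on the sampling rate}\label{sec:lower}

We prove Theorem~\ref{thm:lower} using a wide version of the diamond graphs of metric embedding
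theory~\cite{NR}, with a clique placed across each diamond.
Replacing a clique by a graph of average degree $d$ causes a relative error $\Omega(1/\sqrt d)$ in
some cut. This is the phenomenon behind the known lower bounds on the size of
sparsifiers~\cite{CKST}. The diamonds allow one cut to collect such errors from many levels.

\subsection{The graph}

Fix integers $K\ge2$ and $L\ge1$. Start with a single edge $s_0t_0$, which we call a \emph{strand}.
For $j=0,\ldots,L-1$, replace every strand $st$ by a \emph{diamond of level $j$}.
It has terminals $s,t$, new vertices $z_1,\ldots,z_K$, new strands $sz_i$ and $z_it$, and a
\emph{chord} $z_iz_{i'}$ of weight
$$c_j~=~\frac{16}{LK^{j+2}}$$
for each $i<i'$. The strands left at the end have weight $K^{-L}$.
There are $(2K)^j$ diamonds of level $j$, and $2+K\sum_{j<L}(2K)^j\le(2K)^L$ vertices.
The weights are rational, so they can be scaled to integers.

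Each strand of a level-$j$ diamond is eventually replaced by a subgraph that carries a flow of value
$K^{-j-1}$ between its ends. Hence every chord satisfies
\begin{equation}\label{eq:chord}
u_e/k_e~\le~16/(LK).
\end{equation}

We write $\E_D$ for the average over a diamond $D$ obtained by choosing a uniform level and then a
uniform diamond of that level. Given weights $w$ and a diamond $D$ of level $j$, let $H$ be the
symmetric $K\times K$ matrix with zero diagonal and $H_{ii'}=w_{z_iz_{i'}}/c_j-1$.
For $\xi\in\{\pm1\}^K$, put
$$\Phi_D(\xi)=\sum_{i<i':\,\xi_i\ne\xi_{i'}}H_{ii'},\qquad
\operatorname{cut}(\xi)=|\{i<i':\xi_i\ne\xi_{i'}\}|\le K^2/4.$$

\begin{claim}\label{clm:levels}
Suppose that $w$ satisfies \eqref{eq:cuts}. For any choice of $\xi_D,\xi_D'\in\{\pm1\}^K$ for each
diamond,
$$\frac{16}{K^2}\E_D\big[\Phi_D(\xi_D)-\Phi_D(\xi_D')\big]
~\le~\eps\Big(2+\frac{16}{K^2}\E_D\big[\operatorname{cut}(\xi_D)+\operatorname{cut}(\xi_D')\big]\Big)
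~\le~10\eps.$$
\end{claim}
\begin{proof}
Build a random set $S$ with $s_0\in S$ and $t_0\notin S$, level by level.
If the terminals of a diamond $D$ are on the same side, put all its new vertices on that side.
Otherwise split the new vertices according to $\xi_D$, and let a fresh fair coin decide which part
joins $S$. In the second case each strand of $D$ has its ends separated with probability $1/2$.

So the terminals of a level-$j$ diamond are separated with probability $2^{-j}$, and a final strand
is cut with probability $2^{-L}$, whatever the vectors $\xi_D$ are. It follows that
$$\E u(\delta(S))=1+\frac{16}{K^2}\E_D\operatorname{cut}(\xi_D),\qquad
\E\big[w(\delta(S))-u(\delta(S))\big]=\Gamma+\frac{16}{K^2}\E_D\Phi_D(\xi_D),$$
where $\Gamma$, the contribution of the strands, does not depend on the $\xi_D$.
Apply \eqref{eq:cuts} for the $\xi_D$ and for the $\xi_D'$, and subtract.
\end{proof}

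For $E'\subseteq E$, let $\deg(D)$ be the average degree of the graph on $z_1,\ldots,z_K$ formed by
the chords of $D$ that lie in $E'$.

\begin{claim}\label{clm:clique}
Let $w$ be supported on $E'$, and let $1\le d\le K/8$. If $\deg(D)\le d$, then
$$\max\Phi_D-\min\Phi_D~\ge~\frac{K^2}{64\sqrt d}.$$
\end{claim}
\begin{proof}
Let $\|H\|=\max y\tr Hy'$ over $y,y'\in\{\pm1\}^K$.
With $p=(y+y')/2$ and $p'=(y-y')/2$ we have $y\tr Hy'=p\tr Hp-(p')\tr Hp'$.
The form $\xi\tr H\xi$ is multilinear, so its extremes on $[-1,1]^K$ occur at vertices.
There $\Phi_D(\xi)$ is a constant minus $\xi\tr H\xi/4$. Hence $\max\Phi_D-\min\Phi_D\ge\|H\|/4$.

Let $H_i$ be the $i$th row. Taking $y'=\mathbf1$ gives $\sum_i|H_i\mathbf1|\le\|H\|$.
Taking $y'$ at random and using Khintchine's inequality $\E|H_iy'|\ge\|H_i\|_2/\sqrt3$ gives
$\sum_i\|H_i\|_2\le\sqrt3\,\|H\|$.

At least $K/2$ vertices $z_i$ have at most $2d$ chords in $E'$.
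Such a vertex has at least $K/2$ chords outside $E'$, and their entries in $H_i$ equal $-1$.
By Cauchy--Schwarz on the other entries,
$$K/2~\le~|H_i\mathbf1|+\sqrt{2d}\,\|H_i\|_2.$$
Summing over these vertices gives $K^2/4\le(1+\sqrt{6d})\|H\|\le4\sqrt d\,\|H\|$.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\eps\le1/100$, let $d=(100\eps)^{-2}$ and $K=\lceil8d\rceil$. Otherwise let $d=1$ and $K=2$.
In both cases $d\ge10^{-4}\eps^{-2}$ and $2K\le\eps^{-2}\le n$. Let
$$L~=~\Big\lfloor\frac{\log n}{\log2K}\Big\rfloor~\ge~\frac{\log n}{4\log(1/\eps)}.$$
The graph has at most $n$ vertices. By \eqref{eq:chord}, every $\deg(D)$ has expectation at most
$16\rho/L$. If $c$ is small enough, Markov's inequality shows that
$$\E_D\deg(D)~<~d/2$$
with probability at least $0.99$. Fix such an outcome $E'$, and suppose that some $w$ supported on
$E'$ satisfies \eqref{eq:cuts}.

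Suppose that $\eps\le1/100$. Let $\xi_D$ maximize $\Phi_D$ and let $\xi_D'$ minimize it.
A random diamond has $\deg(D)\le d$ with probability at least $1/2$.
By Claim~\ref{clm:clique}, the left side in Claim~\ref{clm:levels} is at least
$1/(8\sqrt d)=12.5\,\eps$, a contradiction.

Suppose that $\eps>1/100$. Each diamond has one chord, and the chord of a random diamond is missing
from $E'$ with probability $\phi>1/2$. Let $\xi_D=(1,1)$ always.
Let $\xi_D'=(1,-1)$ if the chord is missing, and $\xi_D'=(1,1)$ otherwise.
Claim~\ref{clm:levels} gives $4\phi\le\eps(2+4\phi)\le1+2\phi$, again a contradiction.
\end{proof}

\appendix

\section{The balancing lemma for general distributions}\label{app:KL}

The following is the argument of~\cite{KL}, with measures in place of mass functions.

\begin{proof}[Proof of Lemma~\ref{lem:KL}]
We use induction on $q$, in all dimensions at once. For $q=0$, the mean of a finite-dimensional
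distribution lies in the convex hull of any set of full measure.

Let $P$ be the law of $Z$, let $v=v_q$, and let $P_+,P_-$ be the translates of $P$ by $\pm3v$.
Define a probability measure $P'$ on $\bR^D\times\{0,1\}\subseteq\bR^{D+1}$ by placing
$\frac12\max\{P_+,P_-\}$ on layer $0$ and $\frac12\min\{P_+,P_-\}$ on layer $1$.
Here the maximum and minimum are taken between densities with respect to a common measure.
The mean of $P'$ is $(\E Z,s)$, where $s=\frac12(1-\TV(P_+,P_-))\ge1/3$.

The map $P\mapsto P'$ is defined for all finite measures. It is monotone, preserves total mass and
commutes with translations. Apply it to the minimum of $P$ and its translate by $6v_j$, which has
mass at least $2/3$. This shows that $P'$ is within distance $1/3$ of its translate by $(6v_j,0)$.

The measure $P'$ is concentrated on the points $(y,0)$ with at least one of $y\pm3v$ in $A$ and the
points $(y,1)$ with both in $A$. By induction, there are signs for which
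$(\E Z+\sum_{j<q}\sigma_jv_j,\,s)$ is a convex combination of such points.
This combination gives weight $s$ to layer $1$.

Now drop the last coordinate. Move each point from layer $0$ into $A$ by adding $\pm3v$.
This changes the combination by $tv$ with $|t|\le3(1-s)\le2$.
Divide the weight of each point $y$ from layer $1$ between $y+3v$ and $y-3v$.
Since $3s\ge1$, this can add $t'v$ for any $t'\in[-1,1]$.
Choose $t'$ so that $\sigma_q=t+t'$ is $1$ or $-1$.
\end{proof}

\section{Proofs for Section~\ref{sec:gauss}}\label{app:gauss}

\begin{proof}[Proof of Claim~\ref{clm:cond}]
Let $\mathcal K=\{y\in\bR^q:\sum_jy_jf_j\le R\}$. Since $f_j\ge0$, this set is closed under
decreasing a coordinate. The function $\Psi(z)=\ln\Pr[g\in\mathcal K+z]$ is smooth and nonpositive,
and $\Psi(0)\ge-\Lambda$. So $\Psi(z)-\gamma\sum_jz_j$ attains its maximum over $z\ge0$.
At a maximizer $z$,
$$\sum_jz_j\le\Lambda/\gamma\qquad\text{and}\qquad\partial_j\Psi(z)\le\gamma\quad\forall j.$$

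Let $h$ be distributed as $g$ conditioned on $g\in\mathcal K+z$.
Differentiating the Gaussian density under the integral gives $\partial_j\Psi(z)=-\E h_j$.
Define $Y=R-\sum_j(h_j-z_j)f_j$. Then $Y\ge0$ and $\E Y\le R+\sum_j(z_j+\gamma)f_j$,
so $Y$ is a cushion with the stated price.

It remains to show that $Y$ absorbs $f_j$. Let $p$ be the density of $h$, let $\mathbf e_j$ be the
$j$th unit vector, and let $t>0$. If $y\in\mathcal K+z$, then $y-t\mathbf e_j\in\mathcal K+z$, and so
$p(y-t\mathbf e_j)=p(y)e^{ty_j-t^2/2}$. Hence
$$\TV(h,h+t\mathbf e_j)~=~\E\big(1-e^{th_j-t^2/2}\big)^+~\le~t\,\E h_j^-+t^2/2.$$
Dividing the shift into many equal steps and using the triangle inequality removes the term $t^2/2$.

Given its other coordinates, $h_j$ is a standard Gaussian truncated from above, possibly at
$+\infty$. Thus $\E h_j^+\le(2\pi)^{-1/2}$, and
$$\E h_j^-~=~\E h_j^+-\E h_j~\le~(2\pi)^{-1/2}+\gamma~\le~1.$$
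Shifting $h$ by $t\mathbf e_j$ shifts $Y$ by $-tf_j$. Therefore $\|f_j\|_Y\le1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:TU}]
Let $g'$ be an independent standard Gaussian vector in $\bR^s$. By Anderson's inequality, the
probability in question is at least $\Pr[\gamma A\tr g+g'\in[-1,1]^s]$.
This vector has covariance $\Sigma=\mathrm{Id}+\gamma^2A\tr A$.

By the Cauchy--Binet formula, $\det\Sigma$ is the sum of $\gamma^{2j}(\det A')^2$ over all $j\ge0$
and all $j\times j$ submatrices $A'$ of $A$. Each $(\det A')^2$ is at most $1$, so
$\det\Sigma\le2^s(1+\gamma^2)^q$. On the cube we have $y\tr\Sigma^{-1}y\le s$.
Integrating the density over the cube gives a probability of at least
$$2^s\,(2\pi e)^{-s/2}\,(\det\Sigma)^{-1/2}~\ge~(\pi e)^{-s/2}e^{-\gamma^2q/2}~\ge~e^{-2s-\gamma^2q}.$$
\end{proof}

\end{document}
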